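# The contact process on finite homogeneous trees at the critical point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\tau_n$ be the extinction time of the contact process on the $d$-ary tree of height $n$. It is known to be linear in $n$ below the local survival threshold $\lambda_2$, and exponential in $d^n$ above it. We settle the remaining case: at $\lambda_2$, the ratio $\tau_n/n^3$ converges to a positive finite constant. We also identify the subcritical constant, and show that the supercritical constant vanishes to infinite order at $\lambda_2$.

## 1. Introduction

Fix $d\ge2$. Let $\mathbb T$ be the $(d+1)$-regular tree and $\mathbb T_n$ the rooted $d$-ary tree of height $n$. In the contact process, infected vertices recover at rate $1$ and infect each neighbour at rate $\lambda>0$. Let $\lambda_2$ be the threshold for local survival on $\mathbb T$, and let $\tau_n$ be the extinction time on $\mathbb T_n$ from full occupancy.

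**Previous results.** Stacey [St] proved that $\tau_n$ has order $n$ for $\lambda<\lambda_2$, and is at least stretched exponential in $|\mathbb T_n|$ for $\lambda>\lambda_2$. Cranston, Mountford, Mourrat and Valesin [CMMV] sharpened both statements:

- If $\lambda<\lambda_2$, then $\tau_n/n$ converges in probability to a constant in $(0,\infty)$.
- If $\lambda>\lambda_2$, then $|\mathbb T_n|^{-1}\log \mathbb E\tau_n\to c_+(\lambda)\in(0,\infty)$, and $\tau_n/\mathbb E\tau_n$ is asymptotically exponential.

The later results on general graphs in [SV] concern supercritical rates, and [F] determines the asymptotics of $\lambda_2$ for large $d$. To my knowledge, the order of magnitude of $\tau_n$ at $\lambda_2$ was not known.

**New results.** Define the decay rate
$$\gamma_n=-\lim_{t\to\infty}t^{-1}\log\mathbb P(\tau_n>t).$$

**Theorem 1.** *Let $d\ge2$ and $\lambda=\lambda_2$. There is $\alpha\in(0,\infty)$ such that*
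$$n^2\gamma_n\to\alpha,\qquad \frac{\tau_n}{n^3}\to\frac{\log d}{3\alpha}\quad\text{in probability and in every }L^p,\ p<\infty.$$
*Moreover $\alpha=\pi^2\sigma^2/2$, where $\sigma^2$ is the diffusion constant of Proposition 7.*

**Theorem 2.** *(a) If $\lambda<\lambda_2$, then $\gamma_n\downarrow\gamma>0$ and $\tau_n/n\to(\log d)/\gamma$ in probability. Hence, for every $\lambda\le\lambda_2$,*
$$\tau_n\Big/\sum_{j=0}^n\frac{\log d}{\gamma_j}\to1\quad\text{in probability}.$$
*(b) There is $c>0$ such that $c_+(\lambda)\le\exp(-c/\sqrt{\lambda-\lambda_2})$ for all $\lambda>\lambda_2$ sufficiently close to $\lambda_2$.*

**Inputs.** Let $u(k)$ be the probability that the process on $\mathbb T$ started from one vertex ever infects a given vertex at distance $k$. By supermultiplicativity, $\beta=\lim u(k)^{1/k}>0$ exists and $u(k)\le\beta^k$. We use the theorem of Lalley and Sellke [LS] (see also [Li, Section I.4]):
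$$\beta\le d^{-1/2}\quad\text{for }\lambda\le\lambda_2. \tag{1}$$
For Theorem 2(a) only, we also use Lalley's theorem [La] that $\beta<d^{-1/2}$ for $\lambda<\lambda_2$.

**Method and credit.** We first prove random-walk-like bounds for the critical two-point function. We then show that the height of a suitably weighted infection path converges to Brownian motion. Confining the path to $\mathbb T_n$ therefore costs $\alpha/n^2$ per unit time, and this cost is balanced against the volume $d^n$.

Exponential height weights are classical in this subject [Li]. Inequality (5) below is a tree-graph inequality in the sense of [AN]. The use of return paths in Section 3 is related to the backscattering arguments of [LS] and [HP]. Independent subtrees are used as in [St, CMMV]. The exponent $3$ has the same origin as the exponent $1/3$ for critical branching Brownian motion with absorption [K].

Constants $c,C$ depend on $d$ and $\lambda$, and may change from line to line.

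## 2. Preliminaries

### Kernels on the tree

Fix an end of $\mathbb T$, so that every vertex has one parent and $d$ children. Fix a vertex $o$ and write $|x|=\operatorname{dist}(o,x)$. Define the height $h$ by $h(o)=0$ and $h(\text{parent of }x)=h(x)+1$. Put $w=d^{h/2}$.

We identify $\mathbb T_n$ with a component of $\{0\le h\le n\}$. Its root has height $n$, and its *level* $i$, the set of its vertices of height $i$, has size $d^{n-i}$.

A *kernel* is a nonnegative matrix indexed by vertices. Inequalities between kernels are entrywise, $\circ$ is the entrywise product, and $\|\cdot\|$ is the $\ell^2$ norm or operator norm. Let $\mathsf A$ be the adjacency kernel and $D=I+\mathsf A$.

A kernel is *radial* if $K(x,y)=K(\operatorname{dist}(x,y))$. We then put $\widetilde K(k)=d^{k/2}K(k)$. Let $\varphi$ be the radial kernel with $\widetilde\varphi(k)=1+k\frac{d-1}{d+1}$. Thus $\varphi(k)$ is the average of $w$ over $\{|x|=k\}$. It is standard [FN] that radial kernels commute and satisfy
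$$Kw=\|K\|w,\qquad K\varphi=\|K\|\varphi,\qquad \|K\|\asymp\sum_{k\ge0}(1+k)\widetilde K(k). \tag{2}$$
In particular $\|\mathsf A\|=2\sqrt d$ and $\|\varphi\circ\varphi\|<\infty$.

If $\operatorname{dist}(x,y)=k$, at most $2d^{(l+m-k)/2}$ vertices lie at distance $l$ from $x$ and $m$ from $y$. Hence
$$\widetilde{KK'}(k)\le2\sum_{|l-m|\le k}\widetilde K(l)\widetilde K'(m). \tag{3}$$

### Infection paths

We use the graphical construction, with right-continuous infection paths. We write $(x,s)\to(y,t)$ if a path joins these points. For $\Lambda\subseteq\mathbb T$, let
$$P^\Lambda_t(x,y)=\mathbb P\big((x,0)\to(y,t)\text{ inside }\Lambda\big).$$
This kernel is symmetric, increases with $\Lambda$, and satisfies $P^\Lambda_{s+t}\le P^\Lambda_sP^\Lambda_t$. Therefore $\gamma(\Lambda)=-\lim t^{-1}\log\|P_t^\Lambda\|$ exists, and $\|P_t^\Lambda\|\ge e^{-\gamma(\Lambda)t}$. Write
$$P_t=P_t^{\mathbb T},\qquad P^n_t=P_t^{\mathbb T_n},\qquad \rho(t)=\|P_t\|,\qquad g_t=\widetilde P_t.$$
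Since $\mathbb P(\tau_n>t)$ lies between the largest entry of $P^n_t$ and the sum of its entries, $\gamma_n=\gamma(\mathbb T_n)$.

The probability of a connection of duration $t$ using at least $r$ jumps is bounded by the kernel $\sum_{j\ge r}(\lambda t\mathsf A)^j/j!$, which has norm
$$\sum_{j\ge r}(2\sqrt d\,\lambda t)^j/j!. \tag{4}$$
So $\rho(t)$ is locally bounded in $t$ and continuous in $\lambda$. For $\lambda\le\lambda_2$, (1) gives $g_t(k)\le1$, and then (2) and (4) give $\rho(t)\le C(1+t)^2$.

Call two paths *disjoint* if they never occupy the same vertex at the same time. We use the BK inequality in the following form: the probability that there are two disjoint paths, each through a prescribed finite list of space-time points, is at most the product of the two separate probabilities. This follows from the discrete inequality by discretizing time; see [BG].

Apply it after the last separation of two paths, and sum over the separating arrow with the Mecke formula. In any $\Lambda$, for $s\le s'$, this gives
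$$\begin{aligned}&\mathbb P\big((x,0)\to(z,s),\ (x,0)\to(z',s')\big)\le P_s(x,z)P_{s'-s}(z,z')\\&\quad+\lambda\int_0^s\sum_u\sum_{v\sim u}P_r(x,u)\big[P_{s-r}(u,z)P_{s'-r}(v,z')+P_{s-r}(v,z)P_{s'-r}(u,z')\big]dr.\end{aligned}\tag{5}$$

### Reversing submultiplicativity

In the next two lemmas all paths and kernels refer to an arbitrary $\Lambda$, and the constants do not depend on $\Lambda$. Put
$$U_{a,b}=P_aP_b,\qquad \Delta(a,b)=\Delta^\Lambda(a,b)=\|U_{a,b}\circ U_{a,b}\|.$$

**Lemma 3.** *Let $N(x,y)$ be the number of $z$ with $(x,0)\to(z,s)\to(y,s+t)$. Then, as kernels,*
$$\mathbb EN^2\le P_sP_t+C\int_0^s\!\!\int_0^tP_{s-a}D(U_{a,b}\circ U_{a,b})DP_{t-b}\,db\,da. \tag{6}$$
*Consequently, for nonnegative $f,f'\in\ell^2$,*
$$\langle P_sf,P_tf'\rangle^2\le\langle f,P_{s+t}f'\rangle\Big(\|P_sf\|\|P_tf'\|+C\int_0^s\!\!\int_0^t\|P_{s-a}f\|\,\Delta(a,b)\,\|P_{t-b}f'\|\,db\,da\Big). \tag{7}$$

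*Proof.* Write $N^2$ as a sum over pairs $z,z'$. The terms $z=z'$ contribute $\mathbb EN=P_sP_t$.

For $z\ne z'$, apply (5) forwards from $x$ and, independently, backwards from $y$. Let $uv$ and $u'v'$ be the two separating edges, at times $s-a$ and $s+b$. Summing over $z,z'$ gives at most
$$2U(u,u')U(v,v')+2U(u,v')U(v,u'),\qquad U=U_{a,b}.$$
Since $2pq\le p^2+q^2$, this is at most $[D(U\circ U)D](u,u')$. This proves (6).

Inequality (7) follows by applying Cauchy–Schwarz to $N=N\mathbf 1_{N>0}$ under the measure $f(x)f'(y)\,d\mathbb P$. ∎

**Lemma 4.** *Suppose that $0\le\eta\le\gamma(\Lambda)$ and $A:=\int_0^\infty\!\int_0^\infty e^{\eta(a+b)}\Delta(a,b)\,da\,db<\infty$. Then $\|P^\Lambda_t\|\le(1+CA)e^{-\eta t}$ for all $t$.*

*Proof.* Let $m(t)=\sup_{s\le t}e^{\eta s}\|P_s\|$. For $s\le t$ and a nonnegative unit vector $f$, (7) gives
$$\big(e^{\eta s}\|P_sf\|\big)^4\le m(2t)\,(1+CA)\,m(t)^2.$$
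Taking suprema yields $m(2t)\ge m(t)^2/(1+CA)$. If $m(t)>1+CA$ for some $t$, then $m$ grows exponentially along the times $2^it$. This contradicts $\eta\le\gamma(\Lambda)$. ∎

## 3. Estimates on the infinite tree

**Lemma 5.** *If $\lambda\le\lambda_2$, then $\int_0^\infty P_t(o,x)\,dt\le C\beta^{|x|}$.*

*Proof.* Start the process from $o$, and let $O_x$ be the total time for which $x$ is infected. We bound a fractional moment of $O_x$ and interpolate with the second moment.

Choose $k_0,t_0$ such that infection reaches a given vertex at distance $k_0$ within time $t_0$ with probability at least $\beta^{5k_0/4}$. By the strong Markov property, it reaches a given vertex at distance $jk_0$ within time $jt_0$ with probability at least $p_j=\beta^{5jk_0/4}$.

Fix $j\ge1$ and a vertex $y$ with $\operatorname{dist}(x,y)=jk_0$ and $|y|=|x|+jk_0$. Begin a trial of duration $jt_0$ whenever $x$ is infected and no trial is in progress. The trial succeeds if a path from its starting point reaches $y$ during the trial. Stop at the first success, and let $Z$ be the number of trials made.

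Each trial succeeds with conditional probability at least $p_j$, so
$$p_j\mathbb EZ\le\mathbb P(\text{some trial succeeds})\le\beta^{|x|+jk_0}.$$
If no trial succeeds, then $O_x\le jt_0Z$. By Markov's inequality,
$$\mathbb P(O_x>jt_0/p_j)\le2\beta^{|x|+jk_0}.$$
Also $\mathbb P(O_x>0)\le\beta^{|x|}$. Since $\frac34\cdot\frac54<1$, summing over $j$ gives $\mathbb EO_x^{3/4}\le C\beta^{|x|}$.

Let $O_{x,T}$ be the occupation time up to time $T$, and put $K=1\vee\sup_x\beta^{-|x|}\mathbb EO_{x,T}$. Then $K\le1\vee T<\infty$. Integrating (5) gives
$$\mathbb EO_{x,T}^2\le CK^3\sum_u\beta^{|u|+2\operatorname{dist}(u,x)}\le CK^3\beta^{|x|}\sum_{i,j\ge0}(d\beta^3)^i\beta^j\le CK^3\beta^{|x|}.$$
Here $i$ is the distance from $u$ to the geodesic $[o,x]$, and $j$ is the distance from its projection to $x$. The last step uses (1).

By Hölder's inequality,
$$\mathbb EO_{x,T}\le(\mathbb EO_x^{3/4})^{4/5}(\mathbb EO_{x,T}^2)^{1/5}\le CK^{3/5}\beta^{|x|}.$$
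So $K\le CK^{3/5}$, and $K$ is bounded uniformly in $T$. ∎

**From here to the end of Section 6, $\lambda=\lambda_2$.** Lemma 5 and (1) give
$$\sup_k\int_0^\infty g_t(k)\,dt\le C. \tag{8}$$
Put $S(t)=\sum_kg_t(k)$ and $q(t)=\|P_t\delta_o\|^2\asymp\sum_kg_t(k)^2$.

**Proposition 6.**

*(a) $1\le\rho(t)\le C$.*

*(b) $S(t)\le C(1+t)^{-1/2}$, $q(t)\le C(1+t)^{-3/2}$, and $P_t\le C(1+t)^{-3/2}\varphi$.*

*(c) $\sum_{|y|\ge r}P_t(o,y)w(y)\le Ce^{-cr/\sqrt t}$ for $t\ge1$.*

*Proof.* **Step 1: $\rho\ge1$.** If $\rho(t)<1$ for some $t$, the same holds at some $\lambda>\lambda_2$. At that rate $\rho$ decays exponentially, so $o$ has finite expected occupation time. This contradicts local survival. Since also $\rho(t)\le C(1+t)^2$, we have $\gamma(\mathbb T)=0$.

**Step 2: $S$ is bounded.** Let $x_k$ be the $k$th ancestor of $o$. With $\max\varnothing=0$, put
$$R(t)=\mathbb E\max\{d^{k/2}:k\ge0,\ (o,0)\to(x_k,t)\}.$$
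Restarting from the highest infected $x_k$ shows that $R(s+t)\ge R(s)R(t)$. Since $R\le\rho$ grows subexponentially, $R\le1$. Summing a geometric series gives $S(t)\le(1-d^{-1/2})^{-1}$.

**Step 3: $q$ is integrable.** Let $B(T)=\int_0^Tq$. By (2), (3), Cauchy–Schwarz and Step 2,
$$\begin{aligned}\Delta(a,b)&\le C\sum_k(1+k)d^{-k/2}\Big(\sum_{|l-m|\le k}g_a(l)g_b(m)\Big)^2\\&\le C\sum_k(1+k)^2d^{-k/2}\sum_{|l-m|\le k}g_a(l)^2g_b(m).\end{aligned}$$
Integrating in $b$ and using (8), we obtain
$$\int_0^\infty\Delta(a,b)\,db\le Cq(a). \tag{9}$$
Taking $s=t$ and $f=f'=\delta_o$ in (7) gives $q(t)^2\le P_{2t}(o,o)W(t)$, where
$$W(t)=q(t)+C\int_0^t\!\!\int_0^t\Delta(a,b)\sqrt{q(t-a)q(t-b)}\,db\,da.$$
By Cauchy–Schwarz in $t$ and (9), $\int_0^TW\le B(T)+CB(T)^2$.

Suppose that $B(\infty)=\infty$, and choose $T_i$ with $B(T_i)=2^i$. Then, for $i\ge1$,
$$4^{i-1}=\Big(\int_{T_{i-1}}^{T_i}q\Big)^2\le C4^i\int_{T_{i-1}}^{T_i}P_{2t}(o,o)\,dt.$$
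Dividing by $4^i$ and summing over $i$ contradicts (8). So $B(\infty)<\infty$. By (9), Lemma 4 applies with $\eta=0$, which proves (a).

**Step 4: proof of (b).** For bounded $t$ the claims are already known, so let $t\ge1$. By (a) and (2), $\sum_{k>\sqrt t}g_s(k)\le C/\sqrt t$ for every $s$. Together with (8), this gives $\int_0^tS\le C\sqrt t$.

Hence some $s\in[0,t]$ satisfies $S(s)+S(t-s)\le C/\sqrt t$. By (3),
$$g_t(k)\le2S(s)S(t-s)\le C/t\quad\text{for all }k.$$
Splitting the sum at $\sqrt t$ now gives $S(t)\le C/\sqrt t$, and hence $q(t)\le Ct^{-3/2}$. Finally, (3) and Cauchy–Schwarz give $g_t(k)\le C(1+k)q(t/2)$.

**Step 5: proof of (c).** Fix $t\ge1$. For $k\ge1$, put
$$a_k=\lambda\sqrt d\int_0^\infty e^{-s/t}g_s(k-1)\,ds.$$
A path between two vertices crosses every edge of their geodesic. Summing over the arrows on one such edge gives $a_{k+l}\le a_ka_l$. Also $a_k\le C$ by (8), and $\sum_kka_k\le Ct$ by (a). Thus $a_k\le\frac12$ for some $k\le C\sqrt t$, and therefore $a_k\le Ce^{-2ck/\sqrt t}$ for all $k$.

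The function $\rho_*(s)=\sum_yP_s(o,y)w(y)e^{c|y|/\sqrt t}$ is submultiplicative. By (2),
$$\int_0^t\rho_*\le C\sum_kka_ke^{ck/\sqrt t}\le Ct.$$
Choosing $s$ with $\rho_*(s)+\rho_*(t-s)\le C$ gives $\rho_*(t)\le C$, which implies (c). ∎

We record a consequence. If $\Pi$ is a product of at most $M$ kernels $P_s$ whose times sum to $v$, then
$$\|\Pi\|\le C^M,\qquad \Pi\le C^M(1+v)^{-3/2}\varphi,\qquad\|\Pi\delta_x\|\le C^M(1+v)^{-3/4}. \tag{10}$$
Indeed, the factors commute. Apply (b) to one whose time is at least $v/M$, and apply (a) and (2) to the others.

## 4. An invariance principle

Define a probability measure on pairs $(\omega,y)$, consisting of a graphical construction and a vertex, by
$$Q_t(d\omega,y)=\rho(t)^{-1}w(y)\mathbf 1\{(o,0)\to(y,t)\}\,\mathbb P(d\omega).$$
A *spine* is an infection path from $(o,0)$ to $(y,t)$.

**Proposition 7.** *There is $\sigma\in(0,\infty)$ with the following property. For each integer $t$, choose a spine $\zeta$ under $Q_t$ in any measurable way. Then $(h(\zeta(st))/\sqrt t)_{0\le s\le1}$ converges in law, in the uniform topology, to $\sigma$ times standard Brownian motion.*

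A union bound over the positions at times $a$ and $b$, with Proposition 6(a),(c), gives
$$Q_t\big(\text{some spine has }\operatorname{dist}(\zeta(a),\zeta(b))\ge r\big)\le Ce^{-cr/\sqrt{b-a}}\qquad(b-a\ge1). \tag{11}$$
The main work is to prove asymptotic independence of increments, with a rate.

**Lemma 8.** *For each $k\ge1$ there is $\delta>0$ such that the following holds for large $t$. Let $s_1,\dots,s_k\in[t,2t]$ and $T=\sum s_i$, and choose a spine $\zeta$ under $Q_T$. Let $Y_i$ be the increments of $h\circ\zeta$ over consecutive intervals of lengths $s_i$. There is a coupling with independent variables $Y_i'$, where $Y'_i$ has the law of $h(y)$ under $Q_{s_i}$, such that*
$$\mathbb P\big(\max_i|Y_i-Y_i'|>t^{2/5}\big)\le t^{-\delta}.$$

*Proof.* Constants may depend on $k$. Put $L=t^{2/3}$.

**Step 1: reduction to interactions between neighbouring blocks.** In this step and the next, consider any $T\le2kt$ and any partition $0=t_0<\dots<t_M=T$ into blocks of length at least $L$. A *chain* is a sequence $z_0=o,z_1,\dots,z_M$ with $(z_{i-1},t_{i-1})\to(z_i,t_i)$ for all $i$. Let $\nu$ be the measure on pairs $(\omega,\text{chain})$ that gives each chain weight $w(z_M)\mathbb P(d\omega)$. For $0<i<M$, put
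$$N_i=\#\{z:(z_{i-1},t_{i-1})\to(z,t_i)\to(z_{i+1},t_{i+1})\}.$$
Define two measures, both at most $\nu$:
$$d\nu_1=\frac{d\nu}{\#\{\text{chains ending at }z_M\}},\qquad d\nu_2=\frac{d\nu}{N_1\cdots N_{M-1}}.$$
The $(\omega,z_M)$-marginal of $\nu_1$ is $\rho(T)Q_T$.

Let $V_i=\{z:(o,0)\to(z,t_i)\to(z_M,T)\}$. Call $(\omega,z_M)$ *good* if, for every $i$, every point of $V_{i-1}$ connects across block $i$ to every point of $V_i$. In that case the chains ending at $z_M$ form the set $\prod V_i$, and $N_i=|V_i|$. So $\nu_1=\nu_2$ on the good event. We claim that
$$\|\nu_1-\nu_2\|_{TV}\le\nu(\text{not good})\le C^MT/L^2. \tag{12}$$

Fix a chain and a path $\zeta$ through it. If every spine meets $\zeta$ in both halves of every block, then switching between paths shows that the configuration is good. So in a configuration that is not good, some spine differs from $\zeta$ on a maximal interval $[a,b)$ with $b-a\ge L/2$. The two paths separate by an arrow at time $a$ and reunite by an arrow at time $b$.

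Let $\Pi_{a,b}$ be the product of the kernels $P_s$ over the pieces into which the partition cuts $[a,b]$. Apply the Mecke formula to the two arrows and the BK inequality on $(a,b)$, and sum over chains. This bounds $\nu(\text{not good})$ by
$$C\iint_{b-a\ge L/2}\Big(\Pi_{0,a}\big[(D\Pi_{a,b}D)\circ(DP_{b-a}D)\big]\Pi_{b,T}\,w\Big)(o)\,da\,db.$$
By (2) and (10), the integrand is at most $C^M(b-a)^{-3}\|\varphi\circ\varphi\|$. This proves (12).

Set $m=\lfloor c_0\log t\rfloor$. We will use only $M\le k(4m+1)$, and we choose $c_0>0$ so small that the bound in (12) is $O(t^{-1/6})$.

**Step 2: product structure.** The parent-preserving automorphisms act transitively on $\mathbb T$, with compact stabilizers. Given a chain, let $\theta_i$ be independent Haar-uniform such automorphisms with $\theta_iz_i=o$. Define
$$\begin{aligned}A_i&=\theta_i\{z:(z_{i-1},t_{i-1})\to(z,t_i)\},\\ B_i&=\theta_{i-1}\{z:(z,t_{i-1})\to(z_i,t_i)\},\\X_i&=\big(A_i,\,B_i,\,h(z_i)-h(z_{i-1})\big).\end{aligned}$$
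The sets $A_i,B_i$ are finite and contain $o$, and $N_i=|A_i\cap B_{i+1}|$.

Under $\nu$, the vector $(X_i)$ has distribution $\bigotimes_i\mu_{t_i-t_{i-1}}$, where $\mu_s$ is a measure of mass $\rho(s)$ depending only on $s$. To see this, condition on the earlier blocks and on $\theta_0,\dots,\theta_{i-1}$, and apply $\theta_{i-1}$ to block $i$. The result is a fresh graphical construction started from $o$. Its endpoint $y=\theta_{i-1}z_i$ has weight $w(z_i)/w(z_{i-1})=w(y)$, and $\theta_i\theta_{i-1}^{-1}$ is uniform among the maps sending $y$ to $o$.

Thus the distribution of $(X_i)$ under $\nu_2$ is
$$\prod_{i=1}^M\mu_{t_i-t_{i-1}}(dX_i)\prod_{i=1}^{M-1}J(X_i,X_{i+1}),\qquad J(X,X')=\frac1{|A\cap B'|}\in(0,1]. \tag{13}$$
Write $\mu=\mu_L$. By (6) with both times equal to $L$, and by (2) and (10),
$$\iint J^{-1}\,d\mu\,d\mu=\sum_yw(y)\,\mathbb EN(o,y)^2\le C. \tag{14}$$

**Step 3: loss of memory.** In this step $x,y,z$ denote values of the block variables. Let $\Gamma(x,x')=\int J(x,z)J(z,x')\mu(dz)$, and let $\Gamma_m$ be its $m$-fold composition with respect to $\mu$. This is the weight obtained by integrating out $2m-1$ consecutive blocks of length $L$ in (13).

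By (12) and Proposition 6(a), $\nu_2$ has mass between $\frac12$ and $C$. Using this for $2m-1$ and for $2m+1$ blocks, and using $J\le1$, we get
$$\Gamma_m\le C,\qquad\iint\Gamma_m\,d\mu\,d\mu\ge\tfrac12. \tag{15}$$
We claim that there are functions $0\le\psi,\psi'\le C$ with
$$\sup_{x,x'}|\Gamma_m(x,x')-\psi(x)\psi'(x')|\le Ce^{-cm}. \tag{16}$$

Let $\bar\mu=\mu/\rho(L)$, and define
$$p(x)^{-1}=\int J(x,z)^{-1}\bar\mu(dz),\qquad p'(x)^{-1}=\int J(z,x)^{-1}\bar\mu(dz).$$
By Jensen's inequality,
$$\Gamma(x,x')\ge\exp\int\big[\log J(x,z)+\log J(z,x')\big]\bar\mu(dz)\ge p(x)p'(x').$$
Call $x$ *regular* if $p(x),p'(x)\ge\epsilon$. By (14), the irregular points have $\mu$-mass at most $C\epsilon$.

For two sequences $(x_i)_{i=0}^m$ and $(y_i)_{i=0}^m$, write
$$\Gamma(x_{i-1},x_i)\Gamma(y_{i-1},y_i)=p(x_{i-1})p(y_{i-1})p'(x_i)p'(y_i)+R_i,\qquad R_i\ge0.$$
Multiply over $i$, expand, and integrate the interior variables against $\mu$. A term that contains the first summand at position $i$ is unchanged by exchanging $x_j$ and $y_j$ for all $j\ge i$. Its integral is therefore symmetric in $x_m,y_m$. Only the term $\prod R_i$ remains.

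Since $\Gamma\le C$, we have $R_i\le(1-c\epsilon^4)\Gamma(x_{i-1},x_i)\Gamma(y_{i-1},y_i)$ whenever the four arguments are regular. If at most $m/4$ interior variables are irregular, this applies to at least $m/2-2$ indices. By (15), such sequences contribute at most $C(1-c\epsilon^4)^{m/2-2}$ to the integral of $\prod R_i$. The other sequences contribute at most $C^m(C\epsilon)^{m/4}$. Fixing a small $\epsilon$, we obtain
$$|\Gamma_m(x,x')\Gamma_m(y,y')-\Gamma_m(x,y')\Gamma_m(y,x')|\le Ce^{-cm}.$$
Integrating in $y,y'$ and using (15) proves (16).

**Step 4: conclusion.** Cut each of the $k$ intervals into $2m$ short blocks of length $L$, one long block, and $2m$ further short blocks. In (13), integrate out the $2m-1$ short blocks on each side of each long block. Replace each resulting factor $\Gamma_m$ by $\psi\otimes\psi'$. By (15) and (16), this changes the measure by $O(e^{-cm})$ in total variation.

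After this replacement and normalization, the long blocks are independent. The $i$th has law proportional to $\psi\psi'\mu_{s_i-4mL}$. Denote the law of its height increment by $\mathcal L_i$. By (12), the height increments of the chain over the long blocks, under $\nu_1/\rho(T)$, are within $O(t^{-c})$ of $\bigotimes\mathcal L_i$ in total variation.

By (11) and (12), outside probability $O(t^{-c})$ the configuration is good, and no spine has displacement greater than $t^{3/8}$ across any short block. Then, for each short block $j$, any $z\in V_{j-1}$ and $z'\in V_j$ lie on a common spine, so $|h(z)-h(z')|\le t^{3/8}$. Hence $Y_i$ is within $4mt^{3/8}$ of the chain's increment over the $i$th long block.

Apply the same argument to a single interval of length $s_i$, with the same $L$ and $m$. It couples $h(y)$ under $Q_{s_i}$ with $\mathcal L_i$, with the same errors. Composing the couplings proves the lemma, since $8mt^{3/8}\le t^{2/5}$ for large $t$. ∎

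*Proof of Proposition 7.* The vertices whose geodesic from $o$ makes $a$ steps up and then $b$ steps down have total $w$-weight $d^{(a+b)/2}$ if $ab=0$, and $(1-1/d)d^{(a+b)/2}$ otherwise. Consequently $h(y)$ is symmetric under $Q_t$, and
$$\sup_jQ_t(h(y)=j)\le S(t)\le C/\sqrt t. \tag{17}$$

Let $v(t)=t^{-1}\mathbb E_{Q_t}h(y)^2$. By (11), $\mathbb E_{Q_t}h(y)^4\le Ct^2$ for $t\ge1$. In Lemma 8 with $k=2$, Hölder's inequality therefore gives $\|Y_1+Y_2-Y_1'-Y_2'\|_{L^2}\le Ct^{1/2-c}$. Thus
$$v(s+s')=\frac{sv(s)+s'v(s')}{s+s'}+O(t^{-c})\qquad(s,s'\in[t,2t]).$$
Let $E_i=\max_{1\le j\le2^i}|v(jt)-v(t)|$. Splitting $j$ into $\lfloor j/2\rfloor$ and $\lceil j/2\rceil$ gives $E_{i+1}\le E_i+C(2^it)^{-c}$. Hence $|v(jt)-v(t)|\le Ct^{-c}$ for all integers $j\ge1$. Comparing both $v(s)$ and $v(t)$ with $v(st)$ shows that $v$ is Cauchy along the integers. Call its limit $\sigma^2$. By (17), $\sigma>0$.

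By (11) and Kolmogorov's criterion, the rescaled heights, interpolated linearly between integer times, are tight. By (4) and Proposition 6(a), with probability tending to one no spine makes $t^{1/4}$ jumps in any of the $t$ unit intervals. So the interpolation error vanishes.

Consider a subsequential limit. By Lemma 8 and the moment bounds, for every $k$ its increments over the intervals $[(i-1)/k,i/k]$ are independent and centred, with variance $\sigma^2/k$ and fourth moment at most $C/k^2$. Lyapunov's central limit theorem, as $k\to\infty$, identifies the limit as $\sigma$ times Brownian motion. ∎

## 5. The decay rate on $\mathbb T_n$

Let $\alpha=\pi^2\sigma^2/2$.

**Proposition 9.** *We have $n^2\gamma_n\to\alpha$. Moreover, for every sufficiently small $\epsilon>0$ and all $n\ge n_0(\epsilon)$,*
$$\|P^n_t\|\le C_\epsilon e^{-(\alpha-\epsilon)t/n^2}\quad(t\ge0), \tag{18}$$
$$\int_0^\infty\!\!\int_0^\infty e^{(\alpha+\epsilon)(a+b)/n^2}\Delta^{\mathbb T_n}(a,b)\,da\,db\le C_\epsilon. \tag{19}$$

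*Proof.* For $x$ in level $i$ of $\mathbb T_n$,
$$r_i:=\frac{(P^n_tw)(x)}{w(x)}=\rho(t)\,Q_t\big(\text{some spine satisfies }0\le i+h\circ\zeta\le n\big).$$
Every level carries the same sum of $w^2$. So the Rayleigh quotient of $w$ and the Schur test give
$$\frac1{n+1}\sum_ir_i\le\|P^n_t\|\le\max_ir_i.$$

Take $t=Kn^2$ for a fixed integer $K\ge1$. Apply Proposition 7, choosing a confined spine whenever one exists. Along any sequence with $i/n\to u\in[0,1]$, the ratio $r_i/\rho(t)$ converges to the probability $p_K(u)$ that Brownian motion with variance parameter $\sigma^2$, started at $u$, stays in $[0,1]$ until time $K$. The sine expansion gives $\sup p_K\le Ce^{-\alpha K}$ and $\int_0^1p_K\ge8\pi^{-2}e^{-\alpha K}$. Hence
$$\tfrac12e^{-\alpha K}\le\|P^n_{Kn^2}\|\le Ce^{-\alpha K}\qquad(n\ge n_1(K)), \tag{20}$$
with $C$ independent of $K$. Choosing $K$ with $C\le e^{\epsilon K}$, and using submultiplicativity and Proposition 6(a), proves (18).

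For (19), put $v=a+b$, $U=P^n_aP^n_b$ and $\eta=(\alpha-\epsilon)/n^2$. By (10),
$$\Delta^{\mathbb T_n}(a,b)\le C(1+v)^{-3}.$$
Cutting at times $v/8$ and $7v/8$ gives $U\le U_1U_2U_3$, where each $U_j$ is a product of at most two kernels $P^n_s$. Bound the rows of $U_1$ and the columns of $U_3$ by (10), and bound $\|U_2\|$ by (18). This gives $\max U\le C_\epsilon(1+v)^{-3/2}e^{-3\eta v/4}$. Therefore
$$\Delta^{\mathbb T_n}(a,b)\le(\max U)\|U\|\le C_\epsilon(1+v)^{-3/2}e^{-7\eta v/4}.$$
The geometric mean of these two bounds, with weights $2/5$ and $3/5$, is
$$C_\epsilon(1+v)^{-21/10}e^{-21\eta v/20}.$$
This proves (19) whenever $\frac{21}{20}(\alpha-\epsilon)\ge\alpha+\epsilon$.

By (18), $\liminf n^2\gamma_n\ge\alpha$. Suppose that $n^2\gamma_n\ge\alpha+\epsilon$ for infinitely many $n$. For large such $n$, Lemma 4 and (19) give $\|P^n_{Kn^2}\|\le C_\epsilon e^{-(\alpha+\epsilon)K}$ for every $K$. This contradicts (20) for a large fixed $K$. ∎

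## 6. Proof of Theorem 1

Put $\kappa=\frac12\log d$. By monotonicity and the Markov property, $\mathbb P(\tau_n>jt)\le\mathbb P(\tau_n>t)^j$. So convergence in $L^p$ follows from convergence in probability. It remains to prove that $\tau_n/n^3\to2\kappa/(3\alpha)$ in probability.

### Upper bound

Fix a small $\epsilon>0$, then $\delta\in(0,\epsilon)$ with $\alpha\delta\le4\epsilon^3$, and then an integer $M$. Suppose that an infection path in $\mathbb T_n$ lasts from time $0$ through $M$ blocks of duration $\ell=\delta n^3$. Let $H_l$ be its maximum height in block $l$, and put
$$x_l=H_l/n,\qquad c_l=\frac{(\alpha-\epsilon)\delta}{(x_l+2\epsilon)^2}\le\epsilon.$$
We claim that, with probability tending to one, every such path satisfies
$$\sum_{i<l<j}c_l\le\kappa(2-x_i-x_j)+\epsilon\qquad\text{for all }i<j. \tag{21}$$

Let $f_H(y)$ be the probability that the process on $\mathbb T_n$ started from $y$ visits level $H$ by time $\ell$. An infected vertex stays infected for one time unit with probability at least $e^{-1}$. Hence $f_H\le e\int_0^{\ell+1}P^n_s\mathbf 1_{\{h=H\}}\,ds$, and so
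$$\|f_H\|\le Cn^3d^{(n-H)/2}.$$
Let $K_H$ be the connection kernel for duration $\ell$ inside $\mathbb T_n\cap\{h\le H\}$. This graph is a disjoint union of copies of $\mathbb T_H$. By (18),
$$\|K_{H_l}\|\le\|P_\ell^{H_l+\lceil\epsilon n\rceil}\|\le C_\epsilon e^{-nc_l}.$$

Fix a sequence $(H_l)$ and indices $i<j$. Sum over the positions at block boundaries, and reverse time in block $i$. The probability that some path has these maximum heights is at most
$$\langle f_{H_i},K_{H_{i+1}}\cdots K_{H_{j-1}}f_{H_j}\rangle\le C_\epsilon^Mn^6\exp\Big(n\kappa(2-x_i-x_j)-n\sum_{i<l<j}c_l\Big).$$
There are only $(n+1)^M$ sequences, so a union bound proves the claim.

Now assume (21), and write $\Sigma_l=c_1+\dots+c_l$. Since $c_l\le\epsilon$, for all $i,j$ we have
$$\Sigma_j-\kappa(1-x_j)\le\Sigma_{i-1}+\kappa(1-x_i)+3\epsilon.$$
(For $i\ge j$ this is immediate.) Let $\Sigma_*$ be the maximum over $j$ of the left side. Then $|u-\Sigma_*|\le\kappa(1-x_l)+3\epsilon$ for every $u\in[\Sigma_{l-1},\Sigma_l]$. With $b=1+2\epsilon+3\epsilon/\kappa$, it follows that
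$$(\alpha-\epsilon)\delta M=\sum_lc_l(x_l+2\epsilon)^2\le\int_{\mathbb R}\Big(b-\frac{|u-\Sigma_*|}\kappa\Big)_+^2du=\frac{2\kappa b^3}3.$$
Take $M$ to be the least integer violating this inequality. Then $\mathbb P(\tau_n>\delta Mn^3)\to0$. Since $\delta M\to2\kappa/(3\alpha)$ as $\epsilon\to0$, the upper bound follows.

### Lower bound

Let $e_i$ be the $\ell^2$-normalized indicator of level $i$ in $\mathbb T_n$, and put $F_t(i,j)=\langle e_i,P^n_te_j\rangle$. For the process started from the root, the expected number of infected vertices in level $j$ at time $t$ is $d^{(n-j)/2}F_t(n,j)$.

**Lemma 10.** *Fix $R<\infty$. For all $t\le Rn^3$ and $0\le j\le n$, there is $t'\ge t$ such that*
$$F_{t'}(n,j)\ge\exp\big(-\alpha t/n^2-o(n)\big),$$
*where the $o(n)$ is uniform in $t$ and $j$.*

*Proof.* We first show that changing levels is cheap:
$$\min_{i,j}\ \sup_{s\le n^2}F_s(i,j)\ge e^{-o(n)}. \tag{22}$$
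Given $\epsilon>0$, there are $k\ge1$ and $s_0$ with $g_{s_0}(k)>e^{-\epsilon k}$. Otherwise (2), Proposition 6(b) and dominated convergence would give $\rho(s)\to0$ as $s\to\infty$, contrary to Proposition 6(a). The strict inequality persists if paths are confined to a ball of sufficiently large radius $r$ around their starting point.

Let $i>j$, let $x$ lie in level $i$, and let $y$ be a descendant of $x$ in level $j$. Follow the geodesic from $x$ to $y$. Use the confined connections of length $k$ whenever the current height is in $[r,n-r]$ and at least $k$ edges remain. Cross each of the boundedly many other edges in unit time. This gives
$$P_s^n(x,y)\ge c_\epsilon d^{-(i-j)/2}e^{-\epsilon n}$$
for some $s\le C_\epsilon n$. Summing over $x,y$ gives $F_s(i,j)\ge c_\epsilon e^{-\epsilon n}$. By symmetry, and since $F_0(i,i)=1$, (22) follows.

Next, $P^n_t$ preserves the span of the $e_i$, so $\langle P^n_se_i,P^n_te_j\rangle\ge F_s(i,l)F_t(l,j)$ for every $l$. Thus (7), (18) and (19) give, for all $s,t$,
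$$F_{s+t}(i,j)\ge c_\epsilon\,e^{(\alpha-\epsilon)(s+t)/n^2}F_s(i,l)^2F_t(l,j)^2. \tag{23}$$

The kernel $P^n_t$ has a Perron eigenvector that is constant on levels. So some $i,i'$ satisfy
$$F_t(i,i')\ge\frac{\|P_t^n\|}{n+1}\ge\frac{e^{-\gamma_nt}}{n+1}=e^{-\alpha t/n^2-o(n)}.$$
Use (22) and (23) to prepend a connection from level $n$ to level $i$. This gives $F_{s+t}(n,i')\ge e^{-(\alpha+\epsilon)t/n^2-o(n)}$ for some $s\le n^2$. Use them again to append a connection from level $i'$ to level $j$. This gives $F_{t'}(n,j)\ge e^{-(\alpha+3\epsilon)t/n^2-o(n)}$ for some $t'\ge t$. Since $t/n^2\le Rn$ and $\epsilon$ is arbitrary, the lemma follows. ∎

Fix $\epsilon\in(0,1)$ and an integer $M>3$, and put $k=\lfloor n/M\rfloor$. For $1\le l\le M-3$, apply Lemma 10 to $\mathbb T_{lk}$. For large $n$, it gives a time
$$t_l\ge(1-\epsilon)\kappa k(lk)^2/\alpha$$
with the following property. In the process on $\mathbb T_{lk}$ started from the root, the number $Y_l$ of infected vertices in level $(l-1)k$ at time $t_l$ satisfies $\mathbb EY_l\ge e^{\epsilon\kappa k-o(k)}\ge1$. Also $Y_l\le d^k$.

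Define a branching process starting from the root of $\mathbb T_{(M-3)k}$. An individual at height $lk$ spreads infection inside its own subtree for time $t_l$. Its children are the vertices at height $(l-1)k$ that are infected at the end of this period. Different individuals use disjoint space-time regions, so their offspring are independent.

Let $Z$ be the size of the last generation. The variance recursion for branching processes gives
$$\frac{\mathbb EZ^2}{(\mathbb EZ)^2}=1+\sum_l\frac{\operatorname{Var}Y_l}{(\mathbb EY_l)^2\prod_{l'>l}\mathbb EY_{l'}}\le1+Md^k.$$
So the infection from the root survives for time $T=\sum t_l$ with probability at least $p=(1+Md^k)^{-1}$.

Apply this both forwards and backwards in time from the root at time $T$. By duality and independence, $\mathbb T_{(M-3)k}$ contains an infection path on $[0,2T]$ with probability at least $p^2$.

The tree $\mathbb T_n$ contains at least $d^{3k}$ disjoint copies of $\mathbb T_{(M-3)k}$, and $d^{3k}p^2\to\infty$. Hence, with probability tending to one,
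$$\tau_n\ge2T\ge(1-\epsilon)\frac{2\kappa}{3\alpha}(M-3)^3k^3.$$
Letting $M\to\infty$ and $\epsilon\to0$ completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 2

**(a)** Let $\lambda<\lambda_2$. Since $\beta<d^{-1/2}$, Lemma 5 and (2) give $\int_0^\infty\rho<\infty$. Hence $\gamma:=\gamma(\mathbb T)\in(0,1]$. The sequence $\gamma_n$ is nonincreasing and bounded below by $\gamma$.

Fix $\eta\in(\gamma,2\gamma)$. Since $\Delta^{\mathbb T_n}(a,b)\le\rho(a)^2\rho(b)^2$, the integral in Lemma 4 is bounded uniformly in $n$. If $\gamma_n\ge\eta$ for all $n$, that lemma gives $\|P_t^n\|\le Ce^{-\eta t}$ uniformly in $n$. But $\mathbb T$ is an increasing union of copies of the trees $\mathbb T_{2n}$. So $\rho(t)\le Ce^{-\eta t}$, a contradiction. Thus $\gamma_n\downarrow\gamma$.

Submultiplicativity gives $\mathbb P(\tau_j>t)\ge e^{-\gamma_jt}$. Using the $d^{n-j}$ disjoint copies of $\mathbb T_j$ in $\mathbb T_n$, and a first moment bound, we get
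$$1-\exp(-d^{n-j}e^{-\gamma_jt})\le\mathbb P(\tau_n>t)\le|\mathbb T_n|\,\rho(t).$$
Taking $j$ large and fixed shows that $\tau_n/n\to(\log d)/\gamma$ in probability. The formula for all $\lambda\le\lambda_2$ follows, because $\sum_{j\le n}\gamma_j^{-1}$ is asymptotic to $n/\gamma$ below $\lambda_2$ and to $n^3/(3\alpha)$ at $\lambda_2$.

**(b)** Let $\lambda=\lambda_2+\epsilon$. Construct the process by adding arrows at rate $\epsilon$ to the critical graphical construction. On $\mathbb T_H$, let $P_t^H$ be the critical kernel and $P'_t$ the kernel at rate $\lambda$. Decomposing a path at its first added arrow gives
$$P'_t\le P^H_t+\epsilon\int_0^tP^H_s\mathsf AP'_{t-s}\,ds.$$
For large $H$, (18) and Gronwall's inequality give
$$\|P'_t\|\le C\exp\big((C\epsilon-\alpha/(2H^2))t\big),$$
with constants depending only on $d$. Choose $H=\lfloor c_1\epsilon^{-1/2}\rfloor$ with $c_1$ small. Then $\mathbb P(\tau_H>t)\le C|\mathbb T_H|e^{-\alpha t/(4H^2)}$, which is at most $\frac12$ for $t=C_1H^3$ with $C_1$ large.

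For $n>H$, consider the following independent events in $\mathbb T_n\times[0,t]$:

- None of the $d^{n-H}$ bottom copies of $\mathbb T_H$ contains an infection path of duration $t$.
- No arrow touches a vertex of height greater than $H$.
- Every vertex of height greater than $H$ has a recovery mark.

Together they force extinction from any initial state, and their intersection has probability at least $\exp(-Ctd^{n-H})$. Repeating over successive time intervals gives $\mathbb E\tau_n\le t\exp(Ctd^{n-H})$. Therefore
$$c_+(\lambda)\le CH^3d^{-H}\le e^{-c/\sqrt\epsilon}$$
for small $\epsilon$. ∎
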